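\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\CF}{\mathit{CF}}
\newcommand{\HFK}{\mathit{HFK}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Ct}{\widetilde{C}}

\begin{document}

\title{Free Resolutions and the Filtered Knot Floer Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Dowlin showed that the $E_2$ page of the basepoint-filtered knot Floer cube of resolutions is a direct sum of HOMFLY-PT homologies, indexed by the labelings in Jaeger's composition product. We give a short proof. Splitting some of the basepoints in two turns each vertex of the cube into a free resolution of a cyclic module. The edge maps are then forced by their degrees and one handleslide, and need not be found by counting discs.
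\end{abstract}

\section{Introduction}

Dunfield, Gukov and Rasmussen \cite{DGR} predicted that a differential leads from the HOMFLY-PT homology of Khovanov and Rozansky \cite{KR} to knot Floer homology. A natural place to look for it is the oriented cube of resolutions of Ozsv\'ath and Szab\'o \cite{OScube}. Beliakova, Putyra, Robert and Wagner \cite{BPRW} have proved a version of the prediction using this cube with twisted coefficients. The untwisted cube $C_F(D)$ was set up by Manolescu \cite{Man}, who conjectured that its $E_2$ page is HOMFLY-PT homology. Dowlin \cite{Dow} computed the $E_2$ page after blocking a basepoint in each region of the diagram $D$, and found the pattern of Jaeger's composition product \cite{Jaeger}.

To state the result, let $D$ be a braid diagram of a knot, decorated by a marked edge $e_0$. A set $Z$ of edges is a \emph{cycle} if it has as many incoming as outgoing edges at every vertex. The associated \emph{labeling} $f$ is $1$ on $Z$ and $2$ elsewhere. It divides $D$ into two link diagrams $D_{f,1}$ and $D_{f,2}$, each of which keeps the crossings where it has all four edges. With the strands pointing up, $Z$ makes a \emph{left turn} at a crossing if it contains just the two left edges, and a \emph{right turn} if it contains just the two right edges. Let $\T(f)$ be the number of turns. We call $f$ \emph{admissible} if every turn at a positive crossing is a right turn and every turn at a negative crossing is a left turn.

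All coefficients are in $\Z_2$. Write $d^f_i$ for the part of the differential of $C_F(D)$ that raises the height in the cube by $i$ and avoids the extra basepoints; the superscript stands for `filtered'. Write $H_H(E,k)$ for the HOMFLY-PT homology of $E$ reduced $k$ times, and $H_1$ for $sl_1$ homology, which is one-dimensional for every link.

\begin{thm}[{\cite[Theorem 1.1]{Dow}}]\label{main}
Let $D$ be a decorated braid diagram of a knot $K$. Up to a grading shift on each summand,
\begin{equation}\label{eq:main}
H_*\big(H_*(C_F(D),d_0^f),(d_1^f)^*\big)\;\cong
\bigoplus_{\substack{f\text{ admissible}\\ f(e_0)=2}} H_1(D_{f,1})\otimes H_H(D_{f,2},\T(f)).
\end{equation}
There is a spectral sequence from the right side to $\HFK^-(K)$. With $\T(f)+1$ in place of $\T(f)$, there is one to $\widehat{\HFK}(K)$.
\end{thm}

The main work is to identify the edge maps. In \cite{Dow} this is done by listing the differentials of three local complexes at a negative crossing, with $12$, $24$ and $24$ generators, and simplifying them by cancellation. The disc counts are stated without derivation, and the positive crossing is left as similar. The sequel \cite{Dow2} quotes this computation, and we know of no other proof.

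We replace the computation by the following argument, which treats both signs of crossing together. Fix $Z$, and split the $O$ basepoint on each edge outside $Z$ into two, one for each end of the edge. This lifts the summand of $Z$ to a larger polynomial ring, over which each vertex of the cube is acyclic or resolves a cyclic module. An edge map is then determined up to homotopy by the image of $1$. For the two edge maps at a crossing, these images divide a certain linear form and have degrees adding up to $1$. So one image is $1$ and the other is the linear form. At a turn, a single handleslide decides which is which, and this is where admissibility comes from. Apart from the foundations of Floer theory and the construction of the cube, we only need to count embedded bigons.

Several ingredients are due to others. Generators are sorted by cycles in \cite{OScube} and \cite{Dow}, and Lemma \ref{cycles} is Dowlin's filtration. Lemma \ref{vertex} is a lift of \cite[Theorem 4.1]{Dow}, and it uses the Heegaard moves of \cite[Section 2.2]{Man}. In the twisted cube, Ozsv\'ath and Szab\'o read off the edge maps from a generator of a cyclic module \cite[Proposition 5.2]{OScube}. Khovanov \cite{Kh} observed that the Koszul complex of an open singular braid is a free resolution, and the characterization of edge maps by their degree is familiar in Khovanov--Rozansky theory; see \cite[Proposition 7.5]{Wu}. What we add is the splitting of basepoints (Lemma \ref{split}) and the determination of the Floer edge maps (Lemma \ref{edge}). We reprove everything that we need from \cite{Dow}.

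\section{Background and Notation}

We regard a diagram as an oriented graph in $S^2$ with some bivalent vertices inserted. One of these, the \emph{marked vertex} $v_0$, lies on the marked edge. The ring $R$ is the polynomial ring over $\Z_2$ with a variable $U_e$ for each edge, and $\K(r_1,\dots,r_k)$ is the Koszul complex $\bigotimes_i(R\xrightarrow{r_i}R)$. For a vertex $v\ne v_0$, put
\[
L_v=\sum_{e\text{ out}}U_e+\sum_{e\text{ in}}U_e,\qquad Q_v=\prod_{e\text{ out}}U_e+\prod_{e\text{ in}}U_e .
\]
At a crossing $c$ we number the edges $1,2$ (outgoing, left and right) and $3,4$ (incoming, left and right), and put
\[
\lambda_c=U_1+U_3,\qquad \delta_c=U_2+U_3,\qquad\text{so that}\quad Q_c\equiv\lambda_c\delta_c \pmod{L_c}.
\]
A \emph{complete resolution} $S$ singularizes or smooths each crossing. Edges of the cube run from the singularization to the smoothing at a positive crossing, and the other way at a negative crossing.

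\subsection{HOMFLY-PT Homology}

Let $S$ be a complete resolution of a decorated diagram $E$. The complex $(C_H(S),d_+)$ is the tensor product of $\K(L_v)$ for each unmarked bivalent vertex of $E$, of $\K(L_c,\lambda_c\delta_c)$ for each singularized crossing, and of $\K(L_c,\lambda_c)$ for each smoothed crossing. Define chain maps
\[
\chi:\K(\lambda_c\delta_c)\to\K(\lambda_c),\qquad \chi':\K(\lambda_c)\to\K(\lambda_c\delta_c),
\]
where $\chi$ is $1$ in degree zero and $\delta_c$ in degree one, and $\chi'$ is $\delta_c$ in degree zero and $1$ in degree one. Using $\chi$ at positive crossings and $\chi'$ at negative ones gives the differential $d_v$ on $C_H(E)=\bigoplus_S C_H(S)$. The homology of
\[
N(E)=\big(H_*(C_H(E),d_+),d_v^*\big)
\]
is the middle HOMFLY-PT homology. (If $E$ is connected, the $L_v$ form a regular sequence, and dividing by them gives the complex of \cite{Ras}. For any $E$, the unreduced complex of \cite{KR} is $C_H(E)\otimes\K(0)$, since the relation omitted at $v_0$ is the sum of the others.) The homology \emph{reduced $k$ times} is
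\[
H_H(E,k)=H_*\big(N(E)\otimes\K(U_{e_1},\dots,U_{e_k})\big),
\]
where either $k=0$ or the edges $e_i$ meet every component of the link.

The choice of edges does not matter. Indeed, each $L_v$ acts as zero on $N(E)$. Since $\chi\chi'$ and $\chi'\chi$ equal $\delta_c$, the map opposite to the differential at $c$ is a null-homotopy of $\delta_c$ on $N(E)$. Thus variables on the same component act homotopically. A reduction can therefore be moved along its component, and a second reduction on any component just tensors with $\K(0)$.

\subsection{The Oriented Cube of Resolutions for Knot Floer Homology}

\subsubsection{The Heegaard Diagram}

We use the diagram on $S^2$ from \cite{OScube,Man,Dow}. Any set of bivalent vertices is allowed, provided that edges $2$ and $3$ of each crossing have one at their other end, as the local picture in Figure \ref{HD} requires.

Each vertex $v\ne v_0$ has two discs $a_v$ and $b_v$, with boundaries $\alpha_v$ and $\beta_v$. They overlap in a bigon, the \emph{lens of $v$}. For an edge $e$ from $v$ to $w$, the discs $a_v$ and $b_w$ overlap in the \emph{lens of $e$}, which contains a basepoint $O_e$. There are no other overlaps. The lens of a bivalent vertex contains an $X$. The vertex $v_0$ has a basepoint $X_0$ and no discs, so for an edge at $v_0$ the point $O_e$ simply lies in the disc from its other end.

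A crossing $c$ has two more curves $\alpha_c'\subset a_c$ and $\beta'_c\subset b_c$, which cut its lens into five regions. Placing $X$'s at $A_0$ and $A_\pm$ gives the crossing of sign $\pm$. Placing them at $B$ and $B'$ gives the smoothing. Deleting $\alpha'_c$ and $\beta'_c$ and placing two $X$'s in the lens gives the singularization.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,al/.style={thick},be/.style={thick,dashed},every node/.style={font=\footnotesize}]
\draw[al] (0,1.5) ellipse (3.2 and 2.6);
\draw[be] (0,-1.5) ellipse (3.2 and 2.6);
\begin{scope}[rotate=-30]
\draw[al] (-.6,.25) arc (180:360:.6) -- (.6,2.9) arc (0:180:.6) -- cycle;
\draw[be] (.6,-.25) arc (0:180:.6) -- (-.6,-2.9) arc (180:360:.6) -- cycle;
\draw[be] (-.8,5)--(-.8,3.4) arc (180:360:.8)--(.8,5);
\draw[al] (.8,-5)--(.8,-3.4) arc (0:180:.8)--(-.8,-5);
\node at (0,3.05){$O_2$}; \node at (0,-3.05){$O_3$};
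\node at (0,0){$A_0$}; \node at (0,.76){$B$}; \node at (0,-.76){$B'$};
\fill (-.545,0) circle (2.2pt); \fill (.545,0) circle (2.2pt);
\draw (0,2.15) circle (2.8pt); \draw (0,-2.15) circle (2.8pt);
\end{scope}
\begin{scope}[rotate=30]
\draw[be] (-.8,5)--(-.8,3.4) arc (180:360:.8)--(.8,5);
\draw[al] (.8,-5)--(.8,-3.4) arc (0:180:.8)--(-.8,-5);
\node at (0,3.4){$O_1$}; \node at (0,-3.4){$O_4$};
\draw (0,2.15) circle (2.8pt); \draw (0,-2.15) circle (2.8pt);
\end{scope}
\draw[dotted,thick] (-1.55,2.68)--(-1.075,1.86)--(-1.3,0)--(-.64,-.55);
\draw[dotted,thick] (1.55,-2.68)--(1.075,-1.86)--(1.3,0)--(.64,.55);
\node at (-1.8,0){$A_-$}; \node at (1.8,0){$A_+$};
\node at (-.75,.48){$x$}; \node at (.78,-.48){$x'$};
\node at (-3.6,1.9){$\alpha_c$}; \node at (3.6,-1.9){$\beta_c$};
\node at (1.95,1.4){$\alpha'_c$}; \node at (-1.95,-1.4){$\beta'_c$};
\node at (0,4.55){$p$}; \node at (0,-4.55){$p$};
\node at (-3.7,0){$p$}; \node at (3.7,0){$p$};
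\end{tikzpicture}
\caption{The diagram at a crossing, with $\alpha$ curves solid and $\beta$ curves dashed. The points $p$ and the small circles are used in Section \ref{filtration}, and the dotted arcs in Section \ref{labeling}.}\label{HD}
\end{figure}

Give each basepoint a weight: $U_e$ for $O_e$, and $0$ for the $X$'s. Points of weight $0$ are \emph{blocked}. The weight of a domain is the product of the weights of the basepoints it covers, with multiplicity, and $\partial$ counts holomorphic discs of index one with these weights. This defines a complex $\CF(S)$ for any complete or partial resolution $S$. We set
\[
C_F(S)=\CF(S)\otimes\K(L_c: c\text{ singularized in }S).
\]

The counts are finite in all of our diagrams. A periodic domain missing $X_0$ is a linear combination of the components of $S^2-\bigcup\alpha$ and $S^2-\bigcup\beta$ that miss $X_0$. Each of these contains an $X$, and also a point lying in none of the others. So a nonnegative periodic domain missing the $X$'s is zero.

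We use three standard facts, valid for any admissible configuration of weighted basepoints; \cite{AE} sets up the theory in this generality.
\begin{enumerate}[(F1)]
\item The map $\partial^2$ is multiplication by the sum of the weights of the components of $S^2-\bigcup\alpha$ and $S^2-\bigcup\beta$ \cite[Theorem 5.5]{OSlink}, \cite[Lemma 2.1]{Zemke}.
\item Suppose that each of these components contains a blocked point. Then isotopies and handleslides missing the basepoints, and changes of almost complex structure, induce homotopy equivalences over the coefficient ring. These count discs or triangles that miss the blocked points \cite[Theorem 1.1 and Section 6]{AE}.
\item An embedded bigon containing no other coordinate of its generators has index one, and its holomorphic count is $1$ \cite[Theorem 3.4]{SW}.
\end{enumerate}

The complex $C_F(S)$ has two relative gradings: the algebraic grading $\gr$, which is the Maslov grading minus twice the Alexander grading, and $\deg$, which is minus the Alexander grading. For a domain $\phi$ from $\y$ to $\y'$,
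\[
\gr\y-\gr\y'=\mu(\phi)-2n_X(\phi)+2n_{XX}(\phi),\qquad \deg\y-\deg\y'=n_O(\phi)-n_X(\phi),
\]
where $n_{XX}$ is the total multiplicity in the lenses of singularized crossings. The variables have $(\gr,\deg)=(0,1)$, the odd generator $\theta$ of $\K(L_c)$ has bidegree $(1,1)$, and $\partial$ has bidegree $(-1,0)$.

\subsubsection{The Edge Maps}

Let $S^\times$ and $S^=$ be complete resolutions that differ only at $c$, which is singularized in the first and smoothed in the second. Let $S^\pm$ have the crossing of sign $\pm$ there instead. Define
\[
\iota:\CF(S^\times)\to\CF(S^=),\quad \y\mapsto\y\cup x',\qquad\quad
\rho:\CF(S^=)\to\CF(S^\times),\quad \y\cup x\mapsto\y,
\]
where $\rho$ kills the generators not containing $x$. Let $\Phi$ count the index one discs in the diagram of $S^=$ that have $n_B+n_{B'}=1$ and miss the other $X$'s. Suppressing the Koszul factors at other crossings, the \emph{unzip} map $u:C_F(S^\times)\to C_F(S^=)$ and the \emph{zip} map $z:C_F(S^=)\to C_F(S^\times)$ are
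\[
u(\y)=\iota\y,\qquad u(\y\theta)=\Phi\iota\y,\qquad\qquad z(\y)=\rho\Phi\y+(\rho\y)\theta .
\]
These are the maps of \cite[Section 4]{OScube}. The maps written $\Phi_B$ and $\Phi_{A^\pm B}$ in \cite{Man,Dow} are components of $\Phi$.

The construction of the cube \cite[Theorem 4.4]{OScube}, \cite[Section 2]{Man} provides a differential $d=d_0+d_1+\cdots$ on $C_F(D)=\bigoplus_S C_F(S)$, where $d_i$ raises the height $h$ by $i$. Here $d_0$ is the differential of the $C_F(S)$, $d_1$ is the sum of the unzips at positive crossings and the zips at negative crossings, and the higher terms count holomorphic discs missing $X_0$. The total complex is homotopy equivalent over $R$ to $\mathit{CFK}^-(K)$.

The next lemma is also standard. We recall the proof because we will apply it after moving the $O$ basepoints.

\begin{lem}\label{cone}
\begin{enumerate}[(a)]
\item The maps $u$ and $z$ are chain maps, with cones homotopy equivalent to $C_F(S^+)$ and $C_F(S^-)$ respectively.
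\item Multiplication by $\delta_c$ is null-homotopic on $C_F(S^\pm)$.
\item The maps $u$ and $z$ are homogeneous, and their bidegrees add up to $(0,1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) For a domain from $\y$ to $\y'$, the multiplicities around $x$ and $x'$ satisfy
\begin{align*}
n_{A_0}+n_{A_-}-n_B-n_{B'}&=[x\in\y]-[x\in\y'],\\
n_{A_0}+n_{A_+}-n_B-n_{B'}&=[x'\in\y']-[x'\in\y],
\end{align*}
where a bracket is $1$ if its condition holds and $0$ otherwise. Hence a disc that misses $B$ and $B'$, and starts at $x'$ or ends at $x$, misses the whole lens. So $\iota$ and $\rho$ are chain maps. Give $B$ and $B'$ a formal weight $\tau$. The coefficient of $\tau$ in (F1) reads $\partial\Phi+\Phi\partial=L_c$, so $u$ and $z$ are chain maps. The displayed relations also identify $\CF(S^-)$ with the subcomplex $\ker\rho\oplus\CF(S^\times)$ of the cone of $z$, and $\CF(S^+)$ with the quotient of the cone of $u$ by $\CF(S^\times)\oplus\operatorname{im}\iota$. In each case the remaining part is the cone of an isomorphism.

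(b) In the diagram of $S^\pm$, give $A_0$ the weight $\tau$. The components containing $A_0$ are the discs bounded by $\alpha'_c$ and $\beta'_c$. So the coefficient of $\tau$ in (F1) is a null-homotopy of $U_2+U_3$.

(c) The map $\Phi$ has bidegree $(1,1)$. The bigon $A_0$ shows that $\y\cup x$ lies $(1,0)$ above $\y\cup x'$. If we give $\y\theta$ the bidegree of $\y\cup x$, then $z$ has bidegree $(0,0)$ and $u$ has bidegree $(0,1)$.
\end{proof}

\section{The Basepoint Filtration}\label{filtration}

Put a basepoint $p$ in each region of $S^2-D$, outside all the discs. By definition, $d^f_i$ is the part of $d_i$ that remains when these points are blocked.

For a generator $\y$, let $Z(\y)$ be the set of edges whose lenses contain a coordinate of $\y$. Such a lens contains only one coordinate, because one end of the edge contributes only one curve to it. Each vertex has equally many $\alpha$ and $\beta$ curves, so $Z(\y)$ is a cycle. It avoids $v_0$. Let $\omega_p(\y)$ be its winding number about $p$ in the plane $S^2-X_0$.

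\begin{lem}\label{cycles}
A domain $\phi$ from $\y$ to $\y'$ that misses $X_0$ has $n_p(\phi)=\omega_p(\y')-\omega_p(\y)$. In particular, if $\phi$ also misses every $p$, then $Z(\y)=Z(\y')$. The equivalences in \textup{(F2)} likewise preserve cycles when the $p$'s are blocked, provided that each curve moves within its own disc $a_v$ or $b_v$.
\end{lem}

\begin{proof}
Through each coordinate of $\y$ in $a_v\cap b_w$, draw a path from $v$ to $w$ that runs first in $a_v$ and then in $b_w$. In the complement of $X_0$ and the $p$'s, the sum of these paths is homologous to $Z(\y)$. Now $\partial\phi$ runs from $\y$ to $\y'$ inside the discs $a_v$ and returns inside the discs $b_w$. These discs are simply connected, so $\partial\phi$ is homologous to $Z(\y')-Z(\y)$ in the same complement. This gives the formula, and a cycle is determined by its winding numbers. The domains counted in (F2) have boundaries of the same form.
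\end{proof}

Thus $\ell=\sum_p\omega_p$ filters $C_F(D)$, and the filtered complex is a direct sum over the cycles that avoid $v_0$. Fix such a cycle $Z$, with labeling $f$, and write $C_F(S,Z)$ for its summand at the resolution $S$.

We now split basepoints. For each edge $e\notin Z$ from $v$ to $w$, replace $O_e$ by two points $O_{v,e}$ and $O_{w,e}$. They are obtained by pushing $O_e$ along $e$ until it is just outside the lens, towards $v$ and towards $w$ respectively. The small circles in Figure \ref{HD} show the positions of the points $O_{c,e}$. Give the new points independent weights $U_{v,e}$ and $U_{w,e}$. If $e$ joins $v$ to $v_0$, simply rename $U_e$ as $U_{v,e}$. Let $R_Z$ be the polynomial ring in these variables and the $U_e$ with $e\in Z$, and let
\[
\pi:R_Z\to R,\qquad U_{v,e}\mapsto U_e,\quad U_e\mapsto U_e.
\]
Over $R_Z$, any expression attached to a vertex $v$, such as $L_v$ or $\delta_v$, is read with $U_{v,e}$ in place of $U_e$ for $e\notin Z$. Define $\Ct(S,Z)$ and its maps $u$ and $z$ as before, using the new basepoints, blocking the $p$'s, and keeping only the generators with cycle $Z$.

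\begin{lem}\label{split}
The $\Ct(S,Z)$ are bigraded complexes of free $R_Z$-modules, and Lemma \ref{cone} holds for them. Tensoring with $R$ along $\pi$ recovers the complexes $C_F(S,Z)$ and their filtered edge maps.
\end{lem}

\begin{proof}
Let $\phi$ be a domain between generators with cycle $Z$ that misses the $p$'s, and let $e\notin Z$ join unmarked vertices $v$ and $w$. Near the lens of $e$, the domain has no corners. So it is locally a constant plus a linear combination of the discs bounded by the curves there. The constant is zero because $\phi$ misses the $p$'s. Each of the discs contains $O_e$ and exactly one of the two new points. Therefore
\[
n_{O_e}(\phi)=n_{O_{v,e}}(\phi)+n_{O_{w,e}}(\phi),
\]
and $\pi$ takes the new weight of $\phi$ to the old one. This proves the last assertion. It also shows that the old gradings of the generators make all the lifted maps homogeneous, with the same bidegrees.

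A component of $S^2-\bigcup\alpha$ or $S^2-\bigcup\beta$ inside a disc at $v$ contains the same basepoints as before, with $O_{v,e}$ in place of $O_e$ for $e\notin Z$. The two outer components are blocked by $X_0$. So (F1) gives $\partial^2=0$, and the proof of Lemma \ref{cone} applies unchanged.
\end{proof}

\section{The Complex of a Labeling}\label{labeling}

\subsection{Complete Resolutions}

Say that $S$ \emph{carries} $Z$ if it smooths every crossing where $Z$ has all four edges, and singularizes every crossing where $Z$ has just two diagonally opposite edges. Equivalently, $Z$ is a union of disjoint circles in the graph $S$. In this case $S-Z$ is a complete resolution of $D_{f,2}$, in which a crossing with two edges in $Z$ has become a bivalent vertex. Set
\[
P(S,Z)=\K(U_e:e\in Z)\otimes C_H(S-Z),
\]
written over $R_Z$ in the split variables. In this Koszul complex, relations at different vertices of $D_{f,2}$ have no variable in common, and the one or two relations at a vertex form a regular sequence. Hence $P(S,Z)$ is a free resolution of a cyclic module $M(S,Z)$. As a ring, $M(S,Z)$ is the tensor product over $\Z_2$ of
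\begin{equation}\label{local}
\Z_2[U],\qquad \Z_2[U_1,U_2,U_3]/(\lambda_c\delta_c),\qquad \Z_2[U_1,U_2,U_3]/(\lambda_c),
\end{equation}
with one factor for each unmarked bivalent vertex, singularized crossing and smoothed crossing of $D_{f,2}$, respectively.

\begin{lem}\label{vertex}
If $S$ carries $Z$, then $\Ct(S,Z)$ is homotopy equivalent to $P(S,Z)$, up to a shift of bigrading. Otherwise it is contractible.
\end{lem}

\begin{proof}
At a smoothed crossing $c$, the annulus between $\alpha_c$ and $\alpha'_c$ contains two basepoints: $B'$ and the one belonging to edge $1$. Replace $\alpha_c$ by the boundary of a thin neighborhood of the dotted arc through $A_-$, which contains both. The old curve, the new curve and $\alpha'_c$ bound a pair of pants without basepoints, so this is a handleslide. Replace $\beta_c$ in the same way, using the dotted arc through $A_+$. Then pull $\alpha_c'$ and $\beta_c'$ apart across $A_0$. The result is the diagram of two bivalent vertices, one on each strand. By (F2) and Lemma \ref{cycles}, we may compute the homology in the diagram where every unmarked vertex $v$ of the graph $S$ has just the two curves $\alpha_v$ and $\beta_v$.

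In this diagram, a generator uses $\alpha_v$ and $\beta_v$ either together, at a corner of the lens of $v$, or on one outgoing and one incoming edge. So there is no generator with cycle $Z$ unless $S$ carries $Z$. If it does, such a generator is a choice of one corner of the lens of each edge in $Z$ and of each unmarked vertex off $Z$.

Let $\phi$ be a nonnegative domain between two of these generators that misses the $X$'s and $p$'s. Let $s_v$ and $t_v$ be its multiplicities in $a_v$ and $b_v$ outside all lenses, and $n_e$ its multiplicity in the lens of $e$. Around a corner of the lens of $v$, the multiplicities are $0,s_v,0,t_v$. Hence $s_v+t_v\le1$, and $s_v=t_v=0$ if $v$ is on $Z$. Around a corner of the lens of an edge $e$ from $v$ to $w$, they are $n_e,s_v,0,t_w$. Hence $n_e=s_v+t_w$ if $e\notin Z$, and $n_e\le 1$ if $e\in Z$. It follows that $\phi$ is a sum of bigons of the forms
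\[
a_v\setminus b_v\ \text{ or }\ b_v\setminus a_v\quad(v\text{ off }Z),\qquad\quad\text{the lens of }e\quad(e\in Z),
\]
with at most one for each $v$ or $e$. Each bigon moves its own coordinate and contains no other, so $\mu(\phi)$ is the number of bigons. By (F3), the differential counts exactly the single bigons. The two bigons at $v$ run in the same direction, and their weights add up to $Q_v$. The complex is therefore the Koszul complex on
\[
U_e\ \ (e\in Z),\qquad Q_v\ \ (v\ne v_0\text{ off }Z),\qquad L_c\ \ (c\text{ singularized}).
\]
Elementary row operations turn this sequence into the one defining $P(S,Z)$.

So the homology of $\Ct(S,Z)$ is $M(S,Z)$ or zero. Being bigraded and cyclic, it has a homogeneous generator, and so lies in a single algebraic grading. A bounded free complex with homology in one degree is homotopy equivalent to any free resolution of that homology.
\end{proof}

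Over $\Z_2$ the homogeneous generator is unique, so the identification of the homology with $M(S,Z)$ involves no choice.

\subsection{The Edge Maps}

Suppose that $S^\times$ and $S^=$ both carry $Z$. Then $Z$ either misses the crossing $c$ or turns there. Write $M^\times$ and $M^=$ for the two cyclic modules, and $u_*$ and $z_*$ for the maps between them.

\begin{lem}\label{edge}
If $Z$ misses $c$ or turns left at $c$, then $u_*(1)=1$ and $z_*(1)=\delta_c$. If $Z$ turns right at $c$, then $u_*(1)=\delta_c$ and $z_*(1)=1$.
\end{lem}

\begin{proof}
The form $\delta_c$ is nonzero in both modules. This is visible in \eqref{local}: at a turn, exactly one of the edges $2$ and $3$ lies in $Z$, so $\delta_c$ is the variable $U$ of the bivalent vertex that remains.

By Lemma \ref{split} and parts (a) and (b) of Lemma \ref{cone}, $\delta_c$ annihilates the homology of the cones of $u$ and $z$. It therefore annihilates the cokernels of $u_*$ and $z_*$. So $u_*(1)$ and $z_*(1)$ are divisors of $\delta_c$, and in particular are nonzero. By part (c), they are homogeneous and their degrees add up to $1$. Hence one of them is $1$ and the other is $\delta_c$. It remains to decide which.

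If $Z$ misses $c$, then $\lambda_c$ is zero in $M^=$ but not in $M^\times$. So $z_*(1)\ne1$.

Suppose that $Z$ turns right. In the diagram of $S^-$, the two basepoints between $\alpha_c$ and $\alpha_c'$ are $A_-$ and the one belonging to edge $1$. Handleslide $\alpha_c$ to the boundary of a thin neighborhood of the dotted arc from edge $1$, stopped at $A_-$. Away from edge $1$, the new curve meets only $\beta_c$. Since edge $1$ is not in $Z$, a generator with cycle $Z$ must use one of these intersection points. Since edge $4$ is in $Z$, it must also use $\beta_c$ on edge $4$. So there is no such generator. By (F2) and Lemma \ref{cycles}, the cone of $z$ is acyclic, and $z_*(1)=1$.

If $Z$ turns left, rotate this argument by a half turn. In the diagram of $S^+$, slide $\beta_c$ to surround the dotted arc from edge $4$ to $A_+$. A generator with cycle $Z$ would have to use $\alpha_c$ both on this curve and on edge $1$. So the cone of $u$ is acyclic, and $u_*(1)=1$.
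\end{proof}

\subsection{The Whole Complex}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $Z$ as above. By Lemma \ref{vertex}, only the resolutions that carry $Z$ contribute. They form a subcube, whose directions are the crossings of $D_{f,2}$ and the turns of $Z$.

Along each edge of this subcube, define a model map between the complexes $P(S,Z)$. At a crossing of $D_{f,2}$, take $\chi$ if it is positive and $\chi'$ if it is negative. At a turn $c$ the two complexes are equal. Take the identity if $c$ is a left turn at a positive crossing or a right turn at a negative crossing. At any other turn, take multiplication by the variable of $e(c)$, where $e(c)$ is whichever of the edges $2$ and $3$ is not in $Z$.

By Lemma \ref{edge}, the model map and the Floer edge map induce the same nonzero map of cyclic modules. Both are homogeneous, so both have homological degree zero as maps of resolutions. Two such maps are homotopic, by the comparison theorem for free resolutions \cite[Theorem 2.2.6]{Weibel}. Thus the equivalences of Lemma \ref{vertex} carry each edge map to its model, up to homotopy.

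Homotopies survive tensoring with $R$ along $\pi$. By Lemma \ref{split}, this operation takes $\Ct(S,Z)$ to $C_F(S,Z)$. It takes $P(S,Z)$ to $\K(U_e:e\in Z)\otimes C_H(S-Z)$ in the original variables, whose homology is that of $C_H(S-Z)$ because the $U_e$ with $e\in Z$ occur nowhere else. The differential $(d_1^f)^*$ depends only on the maps induced by the individual edges, so no compatibility between the homotopies is needed. We conclude that the summand of $Z$ in $\big(H_*(C_F(D),d_0^f),(d_1^f)^*\big)$ is isomorphic to
\begin{equation}\label{summand}
N(D_{f,2})\otimes\bigotimes_{\text{turns }c}\K(r_c),
\end{equation}
where $r_c$ is $1$ or $U_{e(c)}$ as above. The isomorphism is homogeneous at each vertex, and the shifts at adjacent vertices agree because the lifted edge maps are homogeneous and nonzero. So it preserves the height and both internal gradings up to one overall shift.

If $f$ is not admissible, some $r_c$ is $1$ and \eqref{summand} is acyclic. Suppose that $f$ is admissible. If $Z$ is empty, the homology of \eqref{summand} is $H_H(D,0)$. Otherwise, every component of $D_{f,2}$ passes through a turn, since a component that went straight through every crossing would be the whole knot. So the edges $e(c)$ meet every component, and the homology is $H_H(D_{f,2},\T(f))$. Since $H_1(D_{f,1})$ is one-dimensional, summing over $Z$ proves \eqref{eq:main}.

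For the spectral sequence, filter $C_F(D)$ by $h+2\ell$. By Lemma \ref{cycles}, a disc that covers some $p$ raises this quantity by at least $2$. So the parts of $d$ that raise it by $0$ and by $1$ are exactly $d_0^f$ and $d_1^f$. The filtration is finite, so its spectral sequence has $E_2$ page \eqref{eq:main} and converges to $\HFK^-(K)$.

Finally, $C_F(D)\otimes\K(U_{e_0})$ computes $\widehat{\HFK}(K)$. Count the new factor as one more direction of the cube. All of our identifications are $R$-linear, so the only effect on \eqref{summand} is one more factor $\K(U_{e_0})$. This replaces $\T(f)$ by $\T(f)+1$, and the same filtration gives the second spectral sequence.
\end{proof}

\end{document}
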